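\documentclass[conference,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algpseudocode,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ff}{\mathcal F}
\newcommand{\KK}{\mathbb K}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Proc}{\mathit{Proc}}
\newcommand{\init}{\mathit{init}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\first}{\mathit{first}}
\newcommand{\stp}{\mathit{stop}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Gneg}{\Gamma_{\mathrm{neg}}}

\begin{document}
\title{Static Analysis of Deterministic Negotiations with Near-Linear Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sound deterministic negotiation diagrams are concurrent systems that can be analyzed without exploring their state space. Esparza, Muscholl and Walukiewicz showed that every Mazurkiewicz-invariant analysis of a diagram of size $s$ takes time $O(s(\sigma(s)+s))$, where $\sigma$ is the cost of that analysis on sequential flow-graphs. They asked whether the cost can be brought down to the sequential one.

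We lower the bound to $\sigma(s)+O(s\log s)$. The additive term is of lower order for every generic sequential algorithm, that is, one built from join, composition and iteration. For a fixed number of processes we remove the logarithm and obtain $O(\sigma(s)+s)$ for every analysis.

The main bound rests on two results. The first is a decomposition theorem: the post-dominator trees of the individual processes fit together into an unambiguous grammar for the traces of the diagram. The second shows that the overlapping right-hand sides of this grammar can all be evaluated with $O(s\log s)$ compositions.
\end{abstract}

\section{Introduction}

A concurrent system may have exponentially many states, so running a sequential analysis on its state graph is rarely an option. For some classes of systems the state graph can be bypassed. One may then ask how much concurrency really adds to the cost of an analysis.

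We study this question for the \emph{negotiation diagrams} of Esparza and Desel~\cite{ED}. Here a fixed set of processes moves through a graph. Each node waits for certain processes, which then choose an outcome together. The diagram is \emph{deterministic} if the outcome sends each participant to a single next node, and \emph{sound} if every run can be completed. Diagrams with both properties are close relatives of sound free-choice workflow nets~\cite{EKMW}.

Esparza, Muscholl and Walukiewicz~\cite{EMW} extended the ``merge over all paths'' (MOP) formulation of static analysis to these diagrams. Their main theorem concerns \emph{Mazurkiewicz-invariant} analyses, in which actions of disjoint sets of processes commute. Examples are input/output summaries over local variables, expected cost and worst-case execution time. For a diagram of size $s$ their algorithm computes the MOP in time
\[ O\big(s\,(\sigma(s)+s)\big), \]
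where $\sigma(s)$ is the cost of the analysis on flow-graphs of size $s$. The extra factor $s$ arises because the algorithm evaluates many overlapping subdiagrams. They leave open whether the sequential complexity can be matched, which would mean a bound $O(\sigma(s)+s)$.

Our contributions are as follows.

(1) We prove a new decomposition theorem (Theorem~\ref{thm:dec}). It reduces the MOP to flow-graphs in which each outcome of each node occurs as exactly one edge. The decomposition is read off the post-dominator trees of the processes, taken one at a time.

(2) The edge labels of these flow-graphs are products over overlapping, partially ordered sets of nodes. We compute all of them with $O(s\log s)$ compositions (Theorem~\ref{thm:blocks}). Our main result, Theorem~\ref{thm:main}, follows: the MOP can be computed in time
\[ \sigma(s)+O(s\log s). \]

(3) This matches the sequential cost whenever $\sigma(s)=\Omega(s\log s)$. We show that generic algorithms always satisfy this condition, so that for them the worst-case cost on negotiations is at most $1+o(1)$ times the cost on flow-graphs (Theorem~\ref{thm:generic}). We also prove the bound $O(\sigma(s)+s)$, for arbitrary $\sigma$, when the number of processes is fixed (Theorem~\ref{thm:fixed}).

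One case of the question is settled only up to a logarithmic factor: unboundedly many processes together with $\sigma(s)=o(s\log s)$.

\emph{Organization of the paper:} Section~\ref{sec:def} fixes the model. Section~\ref{sec:dec} presents the decomposition and Section~\ref{sec:mop} the algorithm. Section~\ref{sec:seq} contains the results in~(3). Proofs not given in the text are in the appendix.

\medskip
\noindent\textbf{Related work.}
We know of no improvement on the bound of~\cite{EMW} for general invariant analyses. Summaries and expected costs were first computed by reduction rules, with polynomial bounds of higher degree~\cite{DEH,EHS}. There are dedicated algorithms for particular questions about workflow graphs, such as deadlines~\cite{BVT}, and concurrency or reachability in the acyclic case~\cite{PKB,PSA}. That paths of the graph of a sound deterministic diagram can be realized by runs was shown in~\cite{EKMW}, and Muscholl and Walukiewicz~\cite{MW} showed that these paths determine the behavior. The idea of reducing a diagram to a hierarchy of flow-graphs comes from~\cite{EMW}. Our hierarchy is different, and we do not need the domination and unique configuration lemmas on which theirs is based.

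For a single process, Section~\ref{sec:dec} is the mirror image of Tarjan's decomposition of path problems along the dominator tree~\cite{Tar}. What is new is that soundness makes the trees of different processes compatible. Section~\ref{sec:mop} combines several standard devices: weight doubling along tree paths~\cite{ST}, contraction over nested time intervals~\cite{Epp}, preorder intervals of a spanning tree~\cite{TV}, and tables for range products~\cite{AS}. Cubic lower bounds for path problems over semirings are classical~\cite{JS,Mahr}. The single-source variant in Section~\ref{sec:seq} may well be known, and we include a proof. The reversal of a program used there is the argument of Baur and Strassen~\cite{BS}.

\section{Negotiations}\label{sec:def}

A \emph{deterministic negotiation diagram} $\Nn$ has a set $\Proc$ of $k$ processes and a finite set $N$ of nodes. Every node $n$ has a non-empty domain $\dom(n)\subseteq\Proc$ and a finite set of outcomes. A \emph{location} is a pair $\ell=(n,a)$ where $a$ is an outcome of $n$, and we put $\dom(\ell)=\dom(n)$. For each $p\in\dom(\ell)$ there is a successor node $\delta(\ell,p)$ whose domain contains $p$. Two distinct nodes $n_\init$ and $n_\fin$ have domain $\Proc$, and $n_\fin$ is the only node without outcomes. We write $L$ for the number of locations. The \emph{size} of $\Nn$ is
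\[ s=\sum_\ell|\dom(\ell)|\ \ge\ L. \]

A \emph{configuration} $C$ maps each process to a node. It \emph{enables} $n$ if $C(p)=n$ for all $p\in\dom(n)$. In that case any location $\ell$ of $n$ can be executed. This moves each $p\in\dom(n)$ to $\delta(\ell,p)$, and we write $C\xrightarrow{\ell}C'$. A \emph{run} is a sequence of locations executed one after another. The configurations $C_\init$ and $C_\fin$ place all processes at $n_\init$ and $n_\fin$, respectively. A configuration is \emph{reachable} if some run leads to it from $C_\init$. The diagram is \emph{sound} if from every reachable configuration some run leads to $C_\fin$. As in~\cite{EMW}, the input is assumed to be sound and deterministic.

The \emph{graph of process $p$}, denoted $G_p$, has the vertex set $N_p=\{n:p\in\dom(n)\}$ and an edge from $n$ to $\delta(\ell,p)$ for each location $\ell$ of $n$. These graphs have $s$ edges in total. We first delete, in linear time, the nodes that cannot be reached from $n_\init$ in their union. If a process is at a node in a reachable configuration, then by soundness this node can later be enabled. Hence every remaining node is enabled at some reachable configuration, and every vertex of $G_p$ has a path to $n_\fin$.

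\medskip
\noindent\textbf{Example:} Take processes $p,q$ and nodes $n_0=n_\init$, $n_1$, $n_2$, $n_3$, $n_\fin$. Let $\dom(n_1)=\{p\}$ and $\dom(n_2)=\{q\}$, and let the other nodes involve both processes. Locations $a_i$ and $b_i$ belong to $n_i$. Location $a_0$ sends $p$ to $n_1$ and $q$ to $n_2$. Both $a_1$ and $a_2$ lead to $n_3$, while $b_2$ returns to $n_2$. Finally $a_3$ leads to $n_\fin$, while $b_3$ sends $p$ back to $n_1$ and keeps $q$ at $n_3$. This diagram is sound.

\subsection{Static analysis frameworks}

Two nodes or locations are \emph{independent} if their domains are disjoint. A \emph{trace} is a class of sequences up to swapping adjacent independent letters. Such swaps turn a run into a run with the same end configuration.

A \emph{framework} consists of a monoid $\KK$ and a value $\sem\ell\in\KK$ for each location. We require that non-empty countable families in $\KK$ have sums, that sums do not depend on order or grouping, and that the product distributes over them on both sides. The framework is \emph{Mazurkiewicz invariant} if the values of independent locations commute. We consider only such frameworks. The product $\sem t$ of the values along a trace $t$ is then well defined. For reachable $C$ we put
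\[ \sem C=\sum\{\sem t: t\text{ is the trace of a run from $C$ to }C_\fin\}, \]
with one summand per trace. The \emph{MOP} of $\Nn$ is $\sem\Nn=\sem{C_\init}$.

The lattice frameworks of~\cite{EMW} are a special case. There $\KK$ consists of the functions on a complete lattice that preserve non-empty joins, the sum is the pointwise join, and $fg=g\circ f$.\footnote{Distributivity refers to the operation that merges paths. If paths are merged by meets, reverse the order.} The MOP is defined in~\cite{EMW} relative to a scheduler. Every scheduler admits exactly one run from each trace leading from $C_\init$ to $C_\fin$~\cite[Lemma~2]{EMW}, so the two definitions agree.

Our sums need not be idempotent. For the expected value of non-negative costs, take $\KK=[0,\infty]^2$ with componentwise sum and the product $(r,c)(r',c')=(rr',rc'+cr')$. A location with probability $r$ and cost $c$ gets the value $(r,rc)$.

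\subsection{The cost of sequential analysis}

A \emph{flow-graph} is a finite directed multigraph with edge labels in $\KK$ and an \emph{exit}. The exit has no outgoing edges and can be reached from all vertices. To \emph{solve} the flow-graph is to compute, for each vertex, the sum over its paths to the exit of the products of their labels. This is the usual fixed point solution, with one value per program point.

Let $\sigma(m)$ bound the time needed to solve a flow-graph with at most $m$ edges. We assume $\sigma(m)+\sigma(m')\le\sigma(m+m')$, which holds for instance if $\sigma(m)/m$ is non-decreasing. Time is measured on a RAM, and one product in $\KK$ counts as a step. One may instead charge $\sigma(2)$ for a product, since it amounts to solving a path with two edges. Our main bound then reads $O((\sigma(s)+s)\log s)$.

\section{Decomposing Sound Negotiation Diagrams}\label{sec:dec}

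We describe a configuration by the set of nodes that can no longer be avoided. Executing a location $\ell$ removes one node from this set and inserts a set $Q_\ell$. The key fact is that $Q_\ell$ does not depend on the configuration, so that runs become derivations in a grammar.

\subsection{Unavoidable nodes}

A node $m$ \emph{post-dominates} $n$ in $G_p$ if $m$ lies on every path from $n$ to $n_\fin$. This is the ancestor relation of a tree $T_p$ on $N_p$ with root $n_\fin$. Let $\pi_p(n)$ be the parent of $n$ in $T_p$. All these trees can be computed in total time $O(s)$~\cite{AHLT}.

\begin{definition}
The \emph{skeleton} $H$ has the vertex set $V=N\setminus\{n_\fin\}$ and an edge $u\xrightarrow{p}v$ whenever $v=\pi_p(u)\in V$. A set $Q\subseteq V$ is a \emph{block} if, for every $p$, the set $Q\cap N_p$ is empty or is an upward path in $T_p$. We call it the \emph{$p$-path} of $Q$. The \emph{width} of $Q$ is the number of its non-empty paths.
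\end{definition}

For reachable $C$, let $M(C)$ be the set of nodes that are executed in every run from $C$ to $C_\fin$.

\begin{lemma}\label{lem:must}
$M(C)$ is a block, and its $p$-path leads from $C(p)$ up to, but excluding, $n_\fin$. The skeleton is acyclic.
\end{lemma}

We write $u\preceq v$ if $H$ has a possibly empty path from $u$ to $v$. A \emph{listing} of a block is an enumeration of it that puts $u$ before $v$ for every edge from $u$ to $v$ inside the block. Two nodes of a block that share a process $p$ both lie on its $p$-path, so all listings order them in the same way. Hence all listings of a block belong to one trace.

\begin{lemma}\label{lem:step}
For every location $\ell=(n,a)$ there is a block $Q_\ell$ with the following properties.
\begin{itemize}
\item[(i)] For $p\in\dom(n)$, its $p$-path leads from $\delta(\ell,p)$ up to, but excluding, $\pi_p(n)$. Its other paths are empty.
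\item[(ii)] Let $C$ be reachable and $C\xrightarrow{\ell}C'$. Then $n$ is minimal in $M(C)$, and $M(C')$ is the disjoint union of $Q_\ell$ and $M(C)\setminus\{n\}$. No edge leads from the second set to the first.
\end{itemize}
\end{lemma}

In particular, $\dom(m)\subseteq\dom(\ell)$ for all $m\in Q_\ell$.

\subsection{A grammar for traces}

\begin{definition}
Finite trees and forests are defined by mutual induction. An \emph{$n$-tree} consists of a location $\ell$ of $n$, its root, and a $Q_\ell$-forest. For a block $Q$, a \emph{$Q$-forest} consists of one $m$-tree for each $m\in Q$. The trace of a tree is its root followed by the trace of its forest. The trace of a forest is the concatenation of the traces of its trees along a listing of $Q$.
\end{definition}

By induction, the trace of an $n$-tree involves only processes of $\dom(n)$. So the choice of listing does not matter.

\begin{theorem}\label{thm:dec}
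For every reachable $C$, taking traces is a bijection from the $M(C)$-forests onto the traces of the runs from $C$ to $C_\fin$.
\end{theorem}

Each $n\in V$ belongs to $M(C)$ for any reachable $C$ that enables it, so $n$-trees exist. Let $x_n$ be the sum of the values of their traces. By distributivity, $x_m$ and $x_n$ commute when $m$ and $n$ are independent. For a block $Q$ we can therefore define $x(Q)$ as the product of the $x_m$ along any listing. It equals the sum over all $Q$-forests, and so
\begin{equation}\label{eq:value}
\sem C=x(M(C)).
\end{equation}

\subsection{From the grammar to flow-graphs}

The grammar is recursive, but only at the right end of its rules. To see this, let $h_p(n)\ge1$ be the number of proper descendants of $\pi_p(n)$ in $T_p$. The \emph{rank} of $n\in V$ is
\[ \rho(n)=\sum_{p\in\dom(n)}h_p(n)\ \le\ 2s. \]

\begin{lemma}\label{lem:rank}
Let $\ell=(n,a)$ and $m\in Q_\ell$. Then $\rho(m)\le\rho(n)$. In case of equality, $\dom(m)=\dom(n)$ and $m$ is the last node of every non-empty path of $Q_\ell$.
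\end{lemma}

We form one flow-graph $\Ff_r$ for each rank $r$ that occurs. Its vertices are the nodes of rank $r$ and an exit. Every location $\ell$ of such a node $n$ gives one edge leaving $n$. If $Q_\ell$ contains a node $m$ of rank $r$, the edge leads to $m$ and we put $B_\ell=Q_\ell\setminus\{m\}$. Otherwise it leads to the exit and $B_\ell=Q_\ell$. The label of the edge is $\sem\ell\,x(B_\ell)$. By Lemma~\ref{lem:rank}, $B_\ell$ is a block whose nodes have rank below $r$.

\begin{lemma}\label{lem:flow}
The solution of $\Ff_r$ assigns $x_n$ to each node $n$ of rank $r$.
\end{lemma}

\noindent\textbf{Example:} In our example $T_p$ is the path $n_0n_1n_3n_\fin$ and $T_q$ is the path $n_0n_2n_3n_\fin$. We have $Q_{b_2}=\{n_2\}$ and $Q_{b_3}=\{n_1,n_3\}$, and the other blocks $Q_\ell$ are empty. Node $n_3$ has rank~6 and the other nodes of $V$ have rank~2. In $\Ff_6$ the node $n_3$ has a loop labeled $\sem{b_3}x_{n_1}$. By~\eqref{eq:value} the MOP is $x_{n_0}x_{n_1}x_{n_2}x_{n_3}$, which corresponds to the expression $a_0\,a_1\,b_2^*a_2\,(b_3a_1)^*a_3$.

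\section{Computing the MOP}\label{sec:mop}

The graphs $\Ff_r$ have $L$ edges altogether. What remains is to compute their labels. A block $B_\ell$ may contain a constant fraction of all nodes, so multiplying out each block separately can take quadratic time. On the other hand, the width of $B_\ell$ is at most $|\dom(\ell)|$, and these numbers add up to $s$. We show that a block can be paid for by its width.

\subsection{Products over blocks}

A \emph{concatenation program} starts from the letters of $V$. Each of its instructions concatenates two words that are already available.

\begin{theorem}\label{thm:blocks}
Suppose we are given non-empty blocks of total width $W$, each specified by the endpoints of its non-empty paths. In time $O((s+W)\log s)$ one can construct a concatenation program with $O((s+W)\log s)$ instructions that computes a listing of each block.
\end{theorem}

We cut the skeleton into horizontal slabs at all scales and precompute the connected pieces of each slab. One difficulty is that the paths of $T_p$ merge, so that a block may enter a piece from the side. The following \emph{height} function limits the cost of such entries:
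\[ w(v)=1+\max_{p\in\dom(v)}\ \sum_{u\xrightarrow{p}v}w(u). \]
It increases strictly along edges. In an arbitrary acyclic graph it could grow exponentially, but soundness prevents this.

\begin{lemma}\label{lem:height}
$w(v)\le|V|\le s$ for every $v\in V$.
\end{lemma}

Put $\lambda=\lfloor\log_2|V|\rfloor$. A \emph{slab} is an integer interval $[i2^h,(i+1)2^h)$ with $i\ge1$ and $h\ge0$. Any two slabs are nested or disjoint, and the maximal ones are the intervals $[2^j,2^{j+1})$. A slab \emph{contains} an edge if it contains the heights of both ends. An edge \emph{crosses} a block if exactly one of its ends is in the block.

\begin{lemma}\label{lem:cross}
For a block $Q$ of width $\kappa$ there are at most $3\kappa\lambda$ pairs $(e,J)$ such that the edge $e$ crosses $Q$ and the slab $J$ contains $e$.
\end{lemma}

A \emph{component} of a slab $J$ is a weakly connected component of the subgraph of $H$ induced by $w^{-1}(J)$. A \emph{cell} is a set of nodes that is a component of some slab. Cells are nested or disjoint, and all singletons are cells. So the cells form a forest with at most $2|V|$ members. Its roots are the components of the maximal slabs.

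For a cell $K$ with at least two nodes, let $J(K)$ be the smallest slab that includes $w(K)$. Then $K$ is a component of $J(K)$. Its children are those components of the two halves of $J(K)$ that lie in $K$. We arrange them in a \emph{lower list} and an \emph{upper list}, one for each half.

A cell may have many children, so the order within the lists matters. We build a spanning forest $S$ of the cells as follows. Go through the slabs by increasing length, and each time add edges until every component of the slab is connected in $S$. Every cell then induces a subtree of $S$. Root the trees of $S$ and number their nodes in preorder. The \emph{representative} of a cell is its node with the least number, and each list is sorted by representatives.

The \emph{word} of a singleton cell is its node. The word of any other cell is the concatenation of the words in its lower list, followed by those in its upper list. Edges between different children go from the lower to the upper list, so this word respects all edges inside the cell. The word of an interval of a list is the concatenation of the words of its entries.

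\begin{lemma}\label{lem:factor}
A block of width $\kappa$ has a listing that is a concatenation of at most $\kappa(31\lambda+1)$ words, each of which is the word of a root cell or of an interval of a list.
\end{lemma}

The lists have total length $O(s)$, so a table of size $O(s\log s)$ provides every interval with one concatenation. This gives the number of instructions in Theorem~\ref{thm:blocks}. The appendix shows how to construct them within the same bound.

\subsection{The algorithm}

\begin{algorithm}[t]
\caption{MOP of a sound deterministic diagram.}\label{alg}
\begin{algorithmic}[1]
\State Compute the trees $T_p$ and the ranks.
\State For each $\ell$, find its edge and the endpoints of $B_\ell$.
\State Apply Theorem~\ref{thm:blocks} to $M(C_\init)$ and all $B_\ell\neq\emptyset$.
\For{each rank $r$ that occurs, in increasing order}
\State Evaluate the labels $\sem\ell\,x(B_\ell)$ of $\Ff_r$.
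\State Solve $\Ff_r$, obtaining $x_n$ for all $n$ of rank $r$.
\EndFor
\State \Return $x(M(C_\init))$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} evaluates the concatenation program in $\KK$, with $x_v$ substituted for $v$. It does so on demand and stores all results, so each instruction is executed at most once. An instruction needed for $B_\ell$ computes a factor of a listing of $B_\ell$. It therefore involves only nodes of smaller rank, whose values are already known. Correctness now follows from Lemma~\ref{lem:flow} and equation~\eqref{eq:value}.

Line~1 takes linear time. Line~2 needs $O(s)$ queries for the ancestor of a node at a given depth, and jump pointers answer each in time $O(\log s)$. The blocks in line~3 have total width at most $s+k\le2s$. All executions of line~6 together cost at most $\sigma(L)$. We may also add further blocks $M(C)$ in line~3, each of width at most $k$. This proves our main result.

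\begin{theorem}\label{thm:main}
Let $\Nn$ be a sound deterministic negotiation diagram of size $s$ with $L$ locations. For every Mazurkiewicz-invariant framework, Algorithm~\ref{alg} computes $\sem\Nn$ in time
\[ \sigma(L)+O(s\log s). \]
The values $\sem C$ of any $q$ given reachable configurations can be computed as well, in additional time $O(qk\log s)$.
\end{theorem}

\section{Matching the Sequential Cost}\label{sec:seq}

We give two settings in which the term $s\log s$ does not affect the order of the cost.

\subsection{Generic algorithms}

A \emph{regular program} starts from $\{\varepsilon\}$ and the singleton sets of letters. Each instruction forms a union, a concatenation or a Kleene star of available sets. The size of the program is its number of instructions. Regular programs describe the algorithms that work uniformly in all lattice frameworks using join, composition and iteration. Examples are Gaussian elimination and the algorithms of~\cite{Tar}.

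Let $\Gamma(m)$ be the least size that suffices, for every flow-graph with at most $m$ edges, to compute the set of paths from each vertex to the exit. Here the edges serve as letters. Let $\Gneg(s)$ be the least size that suffices, for every sound deterministic diagram of size at most $s$, to compute a set of words whose traces are exactly those of the runs from $C_\init$ to $C_\fin$.

\begin{theorem}\label{thm:generic}
We have $\Gamma(m)=\Omega(m^{3/2})$ and
\[ \tfrac12\,\Gamma(\lfloor s/2\rfloor)\ \le\ \Gneg(s)\ \le\ (1+o(1))\,\Gamma(s). \]
\end{theorem}

Thus, in this model, a better algorithm for negotiations is essentially the same thing as a better algorithm for flow-graphs.

\subsection{A fixed number of processes}

For small $k$ we can dispense with Theorem~\ref{thm:blocks}. Instead we let each subset of the processes run as far as it can, and tabulate the results.

A \emph{future} is a subset of some $M(C)$, with $C$ reachable, that is closed under the edges of $H$. An example is $\up n=\{v\in V:n\preceq v\}$. For a future $U$ and $A\subseteq\Proc$, let $U|_A$ be the set of those $v\in U$ such that every $u\in U$ with $u\preceq v$ has $\dom(u)\subseteq A$. Both $U$ and $U|_A$ are blocks. Let $\first(U)(p)$ be the first node of the $p$-path of $U$, and let $\stp(U,A)(p)$ be the first node of this path outside $U|_A$. If no such node exists, the value is $n_\fin$.

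\begin{lemma}\label{lem:split}
Let $m$ be a minimal node of a future $U$ with $\dom(m)\subseteq A$. Put $B=A\setminus\dom(m)$ and
\[ A'=\{p\in A:\stp(U,B)(p)=\first(\up m)(p)\}. \]
Then $\dom(m)\subseteq A'$, and $U|_A$ is the disjoint union of $U|_B$ and $(\up m)|_{A'}$. No edge leads from the second set to the first. Moreover, $\stp(U,A)$ agrees with $\stp(\up m,A')$ on $A'$ and with $\stp(U,B)$ elsewhere.
\end{lemma}

So every value $x(U|_A)$ is a product of at most $k$ values of the form $x((\up m)|_{A'})$. These can be obtained from one flow-graph per set of processes.

\begin{theorem}\label{thm:fixed}
For a sound deterministic diagram with $k$ processes and a Mazurkiewicz-invariant framework, the MOP can be computed in time $2^k\sigma(L)+O(2^kk^3L)$. For fixed $k$ this is $O(\sigma(s)+s)$.
\end{theorem}

\section{Conclusions}

Analyzing a sound deterministic negotiation costs one sequential analysis plus $O(s\log s)$ compositions. This answers the complexity question of~\cite{EMW} for analyses whose sequential cost is $\Omega(s\log s)$, which includes all generic algorithms, and for every fixed number of processes.

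We have neither proved nor refuted the bound $O(\sigma(s)+s)$ in the remaining case. A natural test is whether acyclic diagrams with unboundedly many processes always have regular programs of linear size. Also, our bounds refer to the size of a diagram. Translating a free-choice workflow net into a diagram may enlarge it, and we do not know whether the overhead can be made near-linear in the size of the net.

\appendix
\section*{Proofs from Section~\ref{sec:dec}}

\begin{proof}[Proof of Lemma~\ref{lem:must}]
In a run from $C$ to $C_\fin$, process $p$ follows a path of $G_p$ from $C(p)$ to $n_\fin$. A node of $N_p\cap V$ is executed exactly if this path visits it.

Conversely, every such path is followed in some run. This is a case of the realizability lemma of~\cite{EKMW}, and we recall the argument. If $C(p)=n_\fin$, any completion will do. Otherwise take a completion and stop just before the first location that involves $p$. At this point $C(p)$ is enabled, so we can execute the outcome prescribed by the path. The new configuration is reachable, and we continue by induction on the length of the path.

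Hence a node $m\in N_p\cap V$ lies in $M(C)$ exactly if it post-dominates $C(p)$ in $G_p$. This is the first claim. It also shows that $M(C)$ is closed under the edges of $H$.

Now fix a run from $C$ to $C_\fin$ and an edge $u\xrightarrow{p}v$ with $u\in M(C)$. Since $u$ does not post-dominate $v$, some path of $G_p$ from $v$ to $n_\fin$ avoids $u$. If $p$ visited $v$ before its first visit to $u$, we would get a path from $C(p)$ to $n_\fin$ avoiding $u$, which is impossible. So the time of first execution increases strictly along the edges in $M(C)$, and $M(C)$ contains no cycle. A cycle through a node $n$ would lie in $M(C)$ for any reachable $C$ that enables $n$. Therefore $H$ is acyclic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take any reachable $C$ that enables $n$, and let $C\xrightarrow{\ell}C'$. We compare $M(C)$ and $M(C')$ using Lemma~\ref{lem:must}.

For $p\notin\dom(n)$ they have the same $p$-path, and it does not contain $n$. For $p\in\dom(n)$ the $p$-path of $M(C)$ starts at $n$. Thus $n$ is minimal in $M(C)$, and $M(C)\setminus\{n\}$ is closed under edges. Every path of $G_p$ from $\delta(\ell,p)$ to $n_\fin$ extends to a path from $n$, so it visits $\pi_p(n)$. The $p$-path of $M(C')$ therefore consists of the path described in~(i), followed by the $p$-path of $M(C)\setminus\{n\}$.

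Put $Q_\ell=M(C')\setminus(M(C)\setminus\{n\})$. Then (i) and (ii) hold, and (i) shows that $Q_\ell$ does not depend on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
We show by induction on $j$, for all reachable $C$ at once, that forests with $j$ locations correspond bijectively to traces of length $j$. If $C=C_\fin$, there is only the empty forest and the empty run. Otherwise, by soundness, $C$ enables some $n\in V$, and for $j=0$ there is neither a forest nor a run. Let $j>0$, and write $C\xrightarrow{\ell}C_\ell$ for the locations $\ell$ of $n$.

In a run from $C$ to $C_\fin$, the first location that involves a process of $\dom(n)$ is a location $\ell$ of $n$. It can be moved to the front. So the trace of the run has the form $\ell\,t$, where $t$ is the trace of a run from $C_\ell$ to $C_\fin$. Both $\ell$ and $t$ are determined by the trace, and every such pair occurs.

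In an $M(C)$-forest, remove the root $\ell$ of the $n$-tree. By Lemma~\ref{lem:step}(ii) this leaves an $M(C_\ell)$-forest, and every pair of a location $\ell$ and an $M(C_\ell)$-forest arises exactly once. Let $\beta$ be a listing of $M(C)\setminus\{n\}$ and $\alpha$ a listing of $Q_\ell$. By the same lemma, $n\beta$ is a listing of $M(C)$ and $\alpha\beta$ is a listing of $M(C_\ell)$. So the trace of the original forest is $\ell$ followed by the trace of the remaining one. The induction hypothesis for the configurations $C_\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $p\in\dom(m)\subseteq\dom(n)$. By Lemma~\ref{lem:step}(i), $\pi_p(m)$ equals $\pi_p(n)$ or lies below it. Hence $h_p(m)\le h_p(n)$, with equality only if $m$ is last on the $p$-path of $Q_\ell$. All the numbers $h_p$ are positive, so summing over $p$ gives both claims.
\end{proof}

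\begin{proof}[Proof of Lemma~\ref{lem:flow}]
An $n$-tree consists of a root $\ell$, a $B_\ell$-forest and, if the edge $\ell$ leads to a node $m$, an $m$-tree. By Lemma~\ref{lem:rank}, $m$ may be listed last in $Q_\ell$. Repeat this decomposition on the $m$-tree. It stops because trees are finite.

We obtain a bijection between $n$-trees and paths $\ell_1\cdots\ell_j$ from $n$ to the exit that carry a $B_{\ell_i}$-forest for each $i$. In particular, the exit can be reached from $n$. The trace of the tree is $\ell_1t_1\cdots\ell_jt_j$, where $t_i$ is the trace of the $i$th forest. Summing over the forests gives the product of the labels on the path. Summing over the paths then gives $x_n$.
\end{proof}

\section*{Proofs from Section~\ref{sec:mop}}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
Let $P(v)=\{z:z\preceq v\}$. Suppose $u\xrightarrow{p}v$ and $u'\xrightarrow{p}v$ with $u\ne u'$. We claim that $P(u)$ and $P(u')$ are disjoint. Otherwise take a common element $z$ and a reachable $C$ that enables $z$. Since $M(C)$ is closed under edges, it contains both $u$ and $u'$. But its $p$-path cannot contain two siblings of $T_p$.

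The sets $P(u)$ are contained in $P(v)\setminus\{v\}$, so $w(v)\le|P(v)|$ follows by induction along $\preceq$. Finally $|V|\le L\le s$.
\end{proof}

Call an edge \emph{short} if some slab contains it, and \emph{long} otherwise. A long edge increases $\lfloor\log_2w\rfloor$, so a path has at most $\lambda$ long edges. Moreover, at most one short $p$-edge enters any node $v$. Indeed, if $w(v)\in[2^j,2^{j+1})$, then two such edges would give $w(v)>2\cdot2^j$.

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
If a slab of length $2^h$ contains the edge $u\xrightarrow{p}v$, then
\begin{equation}\label{eq:slab}
w(v)-w(u)<2^h<w(v).
\end{equation}
So $1\le h\le\lambda$, and for each $h$ at most one slab contains the edge. It suffices to show that, for given $p$ and $h$, at most three crossing $p$-edges lie in slabs of length $2^h$, and none if the $p$-path of $Q$ is empty.

A crossing $p$-edge has exactly one end on the $p$-path. If this end is $u$, then $u$ is the last node of the path. If it is $v$, then either $v$ is the first node, or $v$ is preceded on the path by some $u'\ne u$. In the latter case the edge $u'\xrightarrow{p}v$ is long, and $w(v)>w(u)+w(u')$. Together with~\eqref{eq:slab} this gives
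\[ w(u')<2^h<w(v). \]
Heights increase along the path, so at most one of its edges satisfies these inequalities. Thus each of the three cases gives at most one short edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $Q$ be the block. Call a cell \emph{split} if it meets both $Q$ and its complement. The maximal cells contained in $Q$ partition $Q$, and each of them is a root or a child of a split cell. Each path of $Q$ has at most $\lambda$ long edges, so at most $\kappa(\lambda+1)$ root cells meet $Q$.

\emph{Grouping the children.} For a split cell $K$, let $b_K$ be the number of edges of $S$ inside $K$ that cross $Q$. Since $K$ is connected in $S$, we have $b_K\ge1$. Distinct cells that contain the same edge have distinct slabs $J(K)$. So Lemma~\ref{lem:cross} gives
\[ \sum_{K\text{ split}}b_K\le3\kappa\lambda. \]

Consider one of the two lists of $K$ and one of these $b_K$ edges $e$. The set $D_e$ of nodes below $e$ in $S$ is an interval of the preorder. Hence the entries whose representatives lie in $D_e$ form an interval of the list. Put a \emph{separator} at both ends of this interval. If $e$ lies inside an entry of the list, also put separators on both sides of that entry. Doing this for all $e$ cuts the list into at most $4b_K+1\le5b_K$ \emph{pieces}.

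A split entry contains a crossing edge of $S$, so it forms a piece by itself. Now take two entries of the same piece. The path of $S$ between their representatives stays in $K$. It uses an edge $e$ only if exactly one of the two representatives lies in $D_e$, so it uses no crossing edge. Thus every piece is a single split cell, or is contained in $Q$, or is disjoint from $Q$.

Call the root cells and the pieces that are contained in $Q$ the \emph{factors}. They partition $Q$, and their number is at most $\kappa(\lambda+1)+2\cdot5\cdot3\kappa\lambda$.

\emph{Ordering the factors.} Assign to a root cell its maximal slab, and to a piece the half of $J(K)$ that belongs to its list. Each factor is a union of components of its slab. In particular, no edge joins two entries of a piece, so the word of a factor respects all edges inside it. Sort the factors by the left endpoints of their slabs, breaking ties arbitrarily.

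Consider an edge between two different factors. If their slabs were nested or equal, the larger slab would contain the edge. Both ends would then lie in one component of that slab, and hence in one factor. So the slabs are disjoint. Heights increase along the edge, so its source lies in the earlier factor. The concatenation is therefore a listing of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
\emph{Preprocessing.} The skeleton has at most $s$ edges, so the heights take linear time. One graph search per slab length yields the cells and the forest $S$, in total time $O(s\log s)$.

Each node lies in at most $\lambda+1$ cells. By going through the nodes in preorder we therefore obtain, in time $O(s\log s)$, the nodes of every cell in preorder and all the sorted lists. For an edge $e$ of $S$ inside a cell $K$, the set $D_e\cap K$ is contiguous among the nodes of $K$. It starts at the end of $e$ that is farther from the root, and its length is a subtree size in $K$. So a constant number of scans of each cell tabulates the separators of all pairs $(e,K)$, again in time $O(s\log s)$. For each node of each $T_p$ we also store the short $p$-edge entering it and the next long edge above it, where these exist.

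The words of all cells take $O(s)$ concatenations. To provide intervals, halve each list recursively at dyadic positions. At each halving, compute all suffixes of the left part and all prefixes of the right part. This takes $O(s\log s)$ concatenations in total. An interval with at least two entries is the concatenation of a stored suffix and a stored prefix. These are located in constant time by looking up the highest bit in which its endpoints differ.

\emph{Processing a block $Q$ of width $\kappa$.} Jump along the long edges of each path. This finds all root cells that meet $Q$. By the proof of Lemma~\ref{lem:cross}, it also finds all short crossing edges. They are among the edge leaving the last node, the short edge entering the first node, and the short edges entering the heads of the long edges.

For each crossing edge in $S$, go through the cells that contain it, mark them as split, and look up their separators. All this takes time $O(\kappa\log s)$ by Lemma~\ref{lem:cross}. Once the separators are sorted we know the pieces. A root cell or piece that is not a split cell is a factor exactly if one of its representatives $v$ is in $Q$. To test this, pick $p\in\dom(v)$ and check whether $v$ lies between the endpoints of the $p$-path. A preorder numbering of $T_p$ does this in constant time.

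We have to sort twice, first the separators and then the factors. Each sort is done for all blocks together. There are $O(W\log s)$ items, and their keys are tuples of constantly many integers of size $O(s+W)$. Radix sort thus takes time $O(s+W\log s)$. Finally we concatenate the factors of each block as in Lemma~\ref{lem:factor}.
\end{proof}

\section*{Proofs from Section~\ref{sec:seq}}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We may assume that every instruction contributes to an output, and that no instruction has the value $\{\varepsilon\}$ or is a concatenation with $\{\varepsilon\}$. All sets are non-empty. So if a set $g$ contributes to an output $P$, there are words $\alpha,\beta$ with $\alpha g\beta\subseteq P$.

\emph{The bound on $\Gamma$.} Take the complete directed graph without loops on $t\ge3$ vertices, and add an edge from vertex~1 to the exit. This graph has $t(t-1)+1$ edges. Consider a program of size $Z$ for the set $P$ of paths from vertex~1 to the exit. From $\alpha g\beta\subseteq P$ we see that the non-empty words of any set $g$ are paths with a common source and a common target. If $g$ is the operand of a star, they are closed paths and so have length at least two.

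Fix a directed triangle, and let $c$ be a path that goes once around it. Choose a word $\alpha c^j\beta\in P$ with $|\alpha|\le1$, $|\beta|\le2$ and $3j>4^Z$. Take a derivation tree of this word, in which a union has one child, a concatenation has two, and a star has one child per non-empty iteration. The tree has depth at most $Z$, so some star has at least five children. One of them derives a factor of $c^j$, of length at least two.

In the subtree of this child, take a lowest vertex whose word has length at least two. It is not a leaf, a union or a star. So it concatenates two consecutive edges of the triangle. The sources and targets of the two operands of this instruction determine the triangle. Different directed triangles therefore need different instructions, and $Z\ge t(t-1)(t-2)/3$. Taking $t=\lfloor\sqrt m\rfloor$ gives $\Gamma(m)=\Omega(m^{3/2})$.

\emph{The upper bound on $\Gneg$.} Glue two flow-graphs together at their exits. In a program for the result, every instruction has a non-empty word, and its letters belong to the graph of any output to which the instruction contributes. So no instruction serves both graphs, and $\Gamma(m)+\Gamma(m')\le\Gamma(m+m')$.

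Sets of traces, with union and concatenation, form a Mazurkiewicz-invariant framework. Run Algorithm~\ref{alg} in this framework, and solve each $\Ff_r$ by a smallest regular program. This gives
\[ \Gneg(s)\le\Gamma(s)+O(s\log s)=(1+o(1))\,\Gamma(s). \]

\emph{The lower bound on $\Gneg$.} Given a flow-graph with at most $m$ edges, add an initial vertex with a new edge $a_v$ to each non-exit vertex $v$. The result is a sound diagram with one process and size at most $2m$. Take a program of size $Z\le\Gneg(2m)$ for it. Its output is $\bigcup_va_vP_v$, where $P_v$ is the set of paths from $v$ to the exit.

Every output word has exactly one new letter, in first position. So in each set of the program, either all words start with a new letter or no word contains one. Call the sets of the first kind \emph{marked}. Unmarked sets depend only on unmarked sets. A marked set is some $\{a_v\}$, a union of two marked sets, or a concatenation $gh$ with $g$ marked and $h$ unmarked.

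Regard the marked sets as the vertices of an acyclic graph. A concatenation $gh$ receives an edge from $g$ labeled $h$. A union receives an edge labeled $\{\varepsilon\}$ from each operand. Then $P_v$ is the union, over the paths from $\{a_v\}$ to the output, of the concatenations of their labels. Working backwards from the output, we compute these unions for all vertices with at most two instructions per marked instruction. We keep the unmarked instructions. Hence $\Gamma(m)\le2\Gneg(2m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
As $m$ is minimal in $U$, it is the first node of the $p$-path for every $p\in\dom(m)$. So the nodes of $U$ outside $\up m$ are independent of $m$. It follows that
\[ U|_B=U|_A\setminus\up m. \]
On each path of $U$, the set $U|_B$ is an initial segment and $\up m$ is a final segment. Thus a process $p\in A$ belongs to $A'$ exactly if all nodes of its path outside $\up m$ lie in $U|_B$. In particular, $\dom(m)\subseteq A'$. We show that $U|_A\cap\up m=(\up m)|_{A'}$.

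Let $v\in U|_A\cap\up m$, and let $m\preceq u\preceq v$ and $p\in\dom(u)$. Then $p\in A$. The nodes of the $p$-path outside $\up m$ precede $u$, so they lie in $U|_A\setminus\up m=U|_B$. Hence $p\in A'$, and so $v\in(\up m)|_{A'}$.

Conversely, let $v\in(\up m)|_{A'}$, and let $z\in U$ with $z\preceq v$. If $z\in\up m$, then $\dom(z)\subseteq A'\subseteq A$. Otherwise a path from $z$ to $v$ enters $\up m$ by some edge $z'\xrightarrow{p}u$. Here $p\in\dom(u)\subseteq A'$, so $z'\in U|_B$, and therefore $\dom(z)\subseteq B$. Hence $v\in U|_A$.

No edge leaves $\up m$, which gives the claim about edges. For $p\in A'$, the $p$-path of $U$ consists of that of $U|_B$ followed by that of $\up m$. For $p\notin A'$, the $p$-path of $(\up m)|_{A'}$ is empty. This gives the claim about $\stp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For $\dom(n)\subseteq A$ put $y(n,A)=x((\up n)|_A)$. Since $M(C_\init)=\up n_\init$, the MOP is $y(n_\init,\Proc)$.

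If a future $U$ has no minimal node with domain in $A$, then $U|_A$ is empty and $\stp(U,A)=\first(U)$. Otherwise we apply Lemma~\ref{lem:split} and continue with $B$ in place of $A$. This partitions $U|_A$ into blocks $(\up m_i)|_{A_i}$ with $m_i\in U$, such that
\begin{equation}\label{eq:prod}
x(U|_A)=y(m_1,A_1)\cdots y(m_j,A_j).
\end{equation}
Here $j\le k$, $A_j\subseteq A$, and $A_i\subsetneq A$ for $i<j$. Given $\first(U)$, and the vectors $\first(\up m)$ and $\stp(\up m,\cdot)$ for $m\in U$, we find this partition and $\stp(U,A)$ in time $O(k^3)$.

We tabulate these vectors in reverse topological order of $H$. The $p$-entry of $\first(\up n)$ is $n$ if $p\in\dom(n)$. Otherwise it is the deepest node of $T_p$ among the $p$-entries for the successors of $n$, or $n_\fin$ if $n$ has no successor in $H$. The vector $\stp(\up n,A)$ equals $\first(\up n)$ if $\dom(n)\not\subseteq A$. Otherwise it equals $\stp(\up n\setminus\{n\},A)$, which depends only on entries already computed. The table takes time $O(2^kk^3L)$.

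For a location $\ell$ of $n$, put $U_\ell=Q_\ell\cup(\up n\setminus\{n\})$. By Lemma~\ref{lem:step} this is a future. Its $p$-path starts at $\delta(\ell,p)$ for $p\in\dom(n)$, and at $\first(\up n)(p)$ otherwise. If $\dom(n)\subseteq A$, the same lemma gives the disjoint union
\[ U_\ell|_A=Q_\ell\cup\big((\up n)|_A\setminus\{n\}\big). \]
So removing the root of the $n$-tree is a bijection from the $(\up n)|_A$-forests onto the pairs of a location $\ell$ of $n$ and a $U_\ell|_A$-forest. On traces, it removes the initial letter $\ell$.

For each $A$ we build a flow-graph on an exit and the nodes of $V$ with domain in $A$. For each location $\ell$ of such a node $n$, form the product~\eqref{eq:prod} for $U_\ell|_A$. If $j\ge1$ and $A_j=A$, add an edge from $n$ to $m_j$, labeled by $\sem\ell$ times the first $j-1$ factors. Otherwise add an edge from $n$ to the exit, labeled by $\sem\ell$ times all factors.

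Now iterate the bijection, as in the proof of Lemma~\ref{lem:flow}. Each step removes a location, so the iteration stops. It shows that the solution of this flow-graph at $n$ is $y(n,A)$. The labels involve only values for proper subsets of $A$. We can therefore solve the $2^k$ flow-graphs in order of increasing $|A|$. Each has at most $L$ edges and is built in time $O(k^3L)$.
\end{proof}

\end{document}
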